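\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\title[Bergman--Einstein finite quotients]
{Bergman--Einstein Finite Quotients of Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
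We determine all finite quotients of bounded symmetric domains whose Bergman
metric is K\"ahler--Einstein. The domain may be reducible and of any rank, and
the group need not be abelian or have isolated fixed points. The only examples
come from rotating one-dimensional factors, and the quotient is then
biholomorphic to the domain itself.

The proof polarizes the Einstein equation, shows that it passes to
centralizers, and compares the zeros of the kernel with those of its Gram
determinant along one disc. As a consequence, the algebraic case of the
Huang--Xiao conjecture holds in every dimension $n\ge2$: a normal Stein space
with compact, algebraic, strongly pseudoconvex boundary and Einstein Bergman
metric is the ball.
\end{abstract}

\maketitle

\section{Introduction}

An old question in complex geometry is to decide when the Bergman metric is
K\"ahler--Einstein. For a complex space $\Omega$ of dimension $n$, this metric
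is defined on the regular locus by the square-integrable holomorphic $n$-forms,
and we call $\Omega$ \emph{Bergman--Einstein} if it satisfies
\[
\Ric(g)=\lambda g,\qquad \lambda\in\mathbb R.
\]
Bounded homogeneous domains have this property. Yau \cite{Yau} asked which
pseudoconvex domains do, the expected answer being the homogeneous ones.

Cheng \cite{Cheng} conjectured that the ball $\BB^n$ is the only smoothly
bounded strongly pseudoconvex example in $\CC^n$. This was proved by Fu and
Wong \cite{FuWong} and by Nemirovski and Shafikov \cite{NS} for $n=2$, and by
Huang and Xiao \cite{HX21} in general. Huang and Xiao proposed the following
extension to spaces with singularities; see \cite{HX20,EXX}.

\begin{conjecture}[Huang--Xiao]\label{conj:HX}
Let $\Omega$ be a normal Stein space of dimension $n\ge2$ with compact, smooth,
strongly pseudoconvex boundary. If $\Omega$ is Bergman--Einstein, then it is
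biholomorphic to $\BB^n$.
\end{conjecture}

Huang and Li \cite{HL} showed that the boundary of such a space is spherical.
When the boundary is also algebraic, a theorem of Huang \cite{Huang} then gives
$\Omega\simeq\BB^n/\Gamma$, with $\Gamma\subset U(n)$ finite and acting freely
on the sphere. The algebraic case of the conjecture thus asks whether $\Gamma$
must be trivial. Ebenfelt, Xiao and Xu \cite{EXX} proved this for abelian
$\Gamma$, and Ganguly and Sinha \cite{GS} proved it for $n=2$. To our
knowledge, these are the closest earlier results.

Our starting point is an idea used recently by Caib\u ar and Loi \cite{CL} to
classify compact K\"ahler--Einstein surfaces in projective space. They polarize
the Einstein equation in the manner of Calabi \cite{Calabi}, and observe that
the kernel of the metric and the kernel of the Gauss map, which is a Gram
determinant, must have proportional divisors. The Bergman kernel of a finite
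quotient of a symmetric domain is a rational function, so the same comparison
makes sense for it, including at points far outside the domain. No result of
\cite{CL} is used below.

We settle the question for all finite groups and all bounded symmetric domains.
Let $\Delta$ denote the unit disc and $\mu_m$ the group of $m$-th roots of
unity.

\begin{theorem}[Classification of finite quotients]\label{thm:main}
Let $\DD$ be a bounded symmetric domain and let $\Gamma\subset\Aut(\DD)$ be a
finite group. If the Bergman metric of $\DD/\Gamma$ is K\"ahler--Einstein on
some nonempty open set, then $\DD/\Gamma$ is biholomorphic to $\DD$.

More precisely, write $\DD=\Delta^k\times\DD'$, where $\DD'$ is a point or has
no one-dimensional factor. Then $\DD/\Gamma$ is Bergman--Einstein if and only
if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=0$ and $\Gamma$ is trivial;
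\item $k\ge1$ and $\Gamma$ is conjugate in $\Aut(\DD)$ to a group
$\mu_{m_1}\times\dots\times\mu_{m_k}$, $m_i\ge1$, which rotates the $k$ discs
and acts trivially on $\DD'$. The quotient map is then
\begin{equation}\label{eq:pi}
\pi(z_1,\dots,z_k,z')=(z_1^{m_1},\dots,z_k^{m_k},z').
\end{equation}
\end{enumerate}
\end{theorem}

Taking $\DD=\BB^n$ proves the algebraic case of Conjecture~\ref{conj:HX} in all
dimensions; see Corollary~\ref{cor:HX}. The theorem also gives the expected
answer to Yau's question for every domain which is a finite quotient of a
symmetric one, such as the symmetrized polydisc $\Delta^n/S_n$. The following
table places the result among the earlier ones. In each row $\Gamma\ne1$, and
``free'' refers to the action on the boundary sphere.
\begin{center}
\begin{tabular}{llcl}
\toprule
$\DD$ & $\Gamma$ & Einstein? & source\\
\midrule
$\BB^n$, $n\ge2$ & free and abelian & no & \cite{EXX}\\
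$\BB^2$ & free & no & \cite{GS}\\
$\BB^n$, $n\ge2$ & arbitrary & no & Theorem~\ref{thm:main}\\
irreducible, rank $\ge2$ & arbitrary & no & Theorem~\ref{thm:main}\\
reducible & arbitrary & only in case (ii) & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{center}
We do not prove Conjecture~\ref{conj:HX} in full: non-algebraic boundaries with
infinite fundamental group are not covered.

The argument has five steps. The first uses two scaling limits to reduce to a
group that is minimal with respect to centralizers. The second shows, by
Burnside's theorem, that such a group is cyclic and acts faithfully on a
totally geodesic disc. The third computes the polarized metric along that disc.
The fourth compares divisors and shows that the disc is a factor of $\DD$, and
that the group moves nothing else. The fifth identifies the original group.

Neither the classification of symmetric domains nor that of groups acting
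freely on spheres is needed. What replaces them is the second scaling limit. It
moves the two variables of the kernel in opposite directions, and so becomes
available only after polarization.

\section{Preliminaries}

\subsection{Normalization and the kernel of a quotient}

We realize $\DD$ as a bounded circled convex domain in $V\simeq\CC^n$. The
stabilizer $G$ of the origin in $\Aut(\DD)$ is a compact group of linear maps.
They are unitary for the Bergman metric $\langle\cdot,\cdot\rangle$ at the
origin. We scale the Bergman kernel $K$ of $\DD$ so that $K(z,0)=1$. It is the
reciprocal of a polynomial in $(z,\bar w)$; see \ref{S2} below.

Let $\Gamma\subset G$ be finite, and let $\DD^\circ\subset\DD$ be the set where
$\Gamma$ acts freely. Square-integrable holomorphic $n$-forms extend across
analytic subsets. Hence those on the regular locus of $\DD/\Gamma$ correspond
to the $\Gamma$-invariant ones on $\DD$. Averaging over $\Gamma$ is the
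orthogonal projection onto the invariant forms, so the Bergman kernel of
$\DD/\Gamma$ pulls back to a constant multiple of
\begin{equation}\label{eq:KGamma}
K_\Gamma(z,w)=\sum_{\gamma\in\Gamma}\det(\gamma)\,K(\gamma z,w).
\end{equation}

Fix $z\in\DD^\circ$. Choose a polynomial form with a prescribed $1$-jet at $z$
and zero $1$-jet at the other points of $\Gamma z$, and sum it over $\Gamma$.
This shows that invariant forms realize every $1$-jet at $z$. Consequently
$K_\Gamma(z,z)>0$, and the Bergman metric is positive definite at $z$.

\subsection{Polarized Einstein kernels}

Let $R(z,w)\not\equiv0$ be meromorphic in $(z,\bar w)$ on a connected open set.
In orthonormal coordinates on $V$, put
\[
P(R)=\left(\frac{\partial^2\log R}{\partial z_i\,\partial\bar w_j}\right),
\qquad M(R)=\det P(R).
\]
Thus $R^{n+1}M(R)$ is the Gram determinant formed from $R$ and its first
derivatives in each variable. We say that $R$ is \emph{Einstein with constant
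$\lambda$} if $M(R)\not\equiv0$ and
\begin{equation}\label{eq:einstein}
P\bigl(M(R)\bigr)=-\lambda\,P(R).
\end{equation}
A finite group $\Gamma\subset G$ is called \emph{Einstein} if $K_\Gamma$ is
Einstein. By the preceding subsection, $M(K_\Gamma)\not\equiv0$ for every
$\Gamma$.

\begin{lemma}\label{lem:formal}
Let $\Gamma\subset G$ be finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Bergman metric of $\DD/\Gamma$ is K\"ahler--Einstein on some nonempty
open set if and only if $\Gamma$ is Einstein.
\item If $R$ is Einstein with constant $\lambda$, then so is
$a(z)\overline{b(w)}\,R(g(z),h(w))$, for biholomorphic maps $g,h$ and
nonvanishing holomorphic functions $a,b$.
\item Suppose that kernels $R_t$, all Einstein with the same constant and
holomorphic in $(z,\bar w)$ on a fixed open set, converge uniformly to
$K_\Gamma$ there. Then $\Gamma$ is Einstein.
\end{enumerate}
\end{lemma}

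\begin{proof}
On the diagonal $w=z$, equation \eqref{eq:einstein} is the Einstein equation. A
rational function of $(z,\bar w)$ vanishing on an open piece of the diagonal is
zero. This gives (a).

For (b), the matrix $P(R)$ transforms as a tensor. Hence $M(R)$ is pulled back
and multiplied by a function of $z$ and a function of $\bar w$, and these
factors are annihilated by $P$.

For (c), work near a point where $K_\Gamma$ and $M(K_\Gamma)$ are nonzero. All
derivatives converge, so \eqref{eq:einstein} holds for $K_\Gamma$ near that
point. It then holds identically, since $K_\Gamma$ is rational.
\end{proof}

\subsection{Standard facts on bounded symmetric domains}

We use the following facts, for which we refer to \cite{Loos,Helgason}.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} The space $V$ carries a Jordan triple product
$\{u,v,z\}=L(u,v)z$. It is linear and symmetric in $u,z$ and antilinear in $v$,
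and $\langle u,v\rangle=\tr L(u,v)$. Each $L(u,u)$ is self-adjoint, with
$iL(u,u)\in\Lie(G)$. For $\gamma\in G$ one has
$\gamma L(u,v)\gamma^{-1}=L(\gamma u,\gamma v)$.

\item\label{S2} Put $Q_zw=\frac12\{z,w,z\}$ and $B(z,w)=1-L(z,w)+Q_zQ_w$. Then
\[
K(z,w)=\frac1{\det B(z,w)},\qquad
\partial_u\bar\partial_v\log K(z,w)=\langle B(z,w)^{-1}u,v\rangle ,
\]
where $\partial_u$ acts on $z$ and $\bar\partial_v$ on $\bar w$. Moreover
$K(z,z)\to\infty$ as $z\to\partial\DD$.

\item\label{S3} A \emph{tripotent} is a vector $e\neq0$ with $\{e,e,e\}=2e$.
Every $v\ne0$ has a unique decomposition $v=\sum c_ie_i$ with
$c_1>\dots>c_l>0$, where the $e_i$ are tripotents and $L(e_i,e_j)=0$ for
$i\ne j$. In particular, $L(v,v)v=2\sum c_i^3e_i\ne0$.

\item\label{S4} For a tripotent $e$ there is an orthogonal decomposition
$V=V_2\oplus V_1\oplus V_0$, with $L(e,e)=j$ on $V_j$ and $e\in V_2$. For
$\xi,\eta\in\CC$,
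\[
B(\xi e,\eta e)=(1-\xi\bar\eta)^j\quad\text{on }V_j.
\]
If $V_1=0$, then $\DD=(\DD\cap V_2)\times(\DD\cap V_0)$.

\item\label{S5} With its Bergman metric, $\DD$ is a simply connected symmetric
space of nonpositive curvature. Its irreducible factors are unique up to order.
For $\DD=\Delta^k\times\DD'$ as in Theorem~\ref{thm:main}, one has
$G=(U(1)^k\rtimes S_k)\times G'$, where $G'$ is the stabilizer of the origin in
$\Aut(\DD')$.
\end{enumerate}

A \emph{disc rotation} is an element of $G$ that rotates one factor $\Delta$
and is the identity on all other factors.

The kernel of a cyclic group will be expressed through the functions
\[
F_{s,a}(r)=\sum_{\zeta\in\mu_m}\frac{\zeta^{-a}}{(1-\zeta r)^s},
\qquad s\in\mathbb Z_{>0},\quad a\in\mathbb Z/m,
\]
where $m\ge2$ is fixed.

\begin{lemma}[Zeros of the cyclic kernels]\label{lem:zeros}
The poles of $F_{s,a}$ are the points of $\mu_m$, each of order $s$. Its zeros
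in $\CC^*$ are simple. If $s\ge2$, it has a zero in $\CC^*$ unless $s=2$ and
$a\equiv-1\pmod m$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:zeros}.
\end{proof}

The next statement is the main tool. Its first part is an instance of the
familiar scaling method at the boundary. Its second part uses the kernel
outside $\DD\times\DD$.

\begin{proposition}[Passage to centralizers]\label{prop:centralizers}
Let $\Gamma\subset G$ be an Einstein group. Then the following subgroups are
Einstein:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma_v=\{\gamma\in\Gamma:\gamma v=v\}$, for every $v\in V$;
\item $\Gamma_H=\{\gamma\in\Gamma:\gamma H=H\gamma\}$, for every
$H\in\End(V)$ with $iH\in\Lie(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $g_t\in\Aut(\DD)$ be the transvections along the geodesic
$t\mapsto\exp_0(tv)$. They commute with $\Gamma_v$. Write $J_g$ for the complex
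Jacobian of $g$, and put $\gamma_t=g_t^{-1}\gamma g_t$. By
Lemma~\ref{lem:formal}(b), the kernels
\[
R_t(z,w)=J_{g_t}(z)\overline{J_{g_t}(w)}\,K_\Gamma(g_tz,g_tw)
=\sum_{\gamma\in\Gamma}J_{\gamma_t}(z)\,K(\gamma_tz,w)
\]
are Einstein with the same constant. The second equality follows from the
transformation law of $K$ and the chain rule. The terms with
$\gamma\in\Gamma_v$ do not depend on $t$, and their sum is $K_{\Gamma_v}$.

Let $\gamma v\ne v$. Since the curvature is nonpositive,
\[
\operatorname{dist}(0,\gamma_t0)
=\operatorname{dist}\bigl(\exp_0(tv),\exp_0(t\gamma v)\bigr)
\ge t\operatorname{dist}_{T_0\DD}(v,\gamma v)\longrightarrow\infty
\]
as $t\to+\infty$. Hence $\gamma_tz$ approaches $\partial\DD$, locally uniformly
in $z$, and
\[
|J_{\gamma_t}(z)|^2=\frac{K(z,z)}{K(\gamma_tz,\gamma_tz)}\longrightarrow0.
\]
On the other hand, $K(z',w)=K(z'/2,2w)$ is bounded for $z'\in\DD$ and $w$ near
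$0$. So $R_t\to K_{\Gamma_v}$ uniformly near $(0,0)$, and
Lemma~\ref{lem:formal}(c) applies.

(b) The operator $H$ is self-adjoint. For $t\in\CC$ we have
\[
K(e^{tH}z,e^{-\bar tH}w)=K(z,w).
\]
Indeed, this holds for imaginary $t$, because then
$e^{tH}=e^{-\bar tH}\in G$, and $\det B(e^{tH}z,e^{-\bar tH}w)$ is an entire
function of $t$. Now take $t$ real, and put $\gamma_t=e^{-tH}\gamma e^{tH}$. By
Lemma~\ref{lem:formal}(b), the kernels
\[
R_t(z,w)=K_\Gamma(e^{tH}z,e^{-tH}w)
=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{\det B(\gamma_tz,w)}
\]
are Einstein with the same constant. The terms with $\gamma\in\Gamma_H$ do not
depend on $t$, and their sum is $K_{\Gamma_H}$.

Let $\gamma\notin\Gamma_H$. Then $\gamma_t$ is unbounded as $t\to+\infty$.
Otherwise $\gamma$ would be block triangular with respect to the ordered
eigenspaces of $H$. Being unitary, it would be block diagonal, and so would
commute with $H$.

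The polynomial $\det B(\gamma_tz,w)$ in $(z,\bar w)$ is a finite sum
$\sum_\nu e^{\nu t}p_\nu(z,\bar w)$, with real exponents $\nu$ and polynomials
$p_\nu\ne0$. Its part of bidegree $(1,1)$ is $-\langle\gamma_tz,w\rangle$,
which is unbounded. Thus the largest exponent $\nu$ is positive, and
$1/\det B(\gamma_tz,w)\to0$ locally uniformly where this leading $p_\nu$ does
not vanish. Choose a small closed ball that avoids the zeros of these finitely
many leading polynomials and the poles of the terms of $K_{\Gamma_H}$. On it
$R_t\to K_{\Gamma_H}$ uniformly, and Lemma~\ref{lem:formal}(c) applies again.
\end{proof}

\section{Proof of the main theorem}

Steps 1--4 establish the following assertion, from which Step~5 deduces the
theorem:
\begin{equation}\label{eq:claim}
\text{every Einstein group $\Gamma\ne1$ contains a nontrivial disc rotation.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
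By \ref{S5} and Cartan's fixed point theorem, a finite subgroup of $\Aut(\DD)$
fixes a point. After conjugation we may therefore work with subgroups of $G$.
By Lemma~\ref{lem:formal}(a), our task is to determine the Einstein ones.

\medskip
\noindent
\textbf{Step 1: Reduction to a minimal group.}
To prove \eqref{eq:claim}, we may replace $\Gamma$ by a nontrivial Einstein
subgroup of least order. Proposition~\ref{prop:centralizers} then gives
\begin{equation}\label{eq:minimal}
\Gamma_v,\ \Gamma_H\in\{1,\Gamma\}
\qquad\text{for all }v\in V\text{ and }iH\in\Lie(G).
\end{equation}
We keep this assumption through Step~4.

\medskip
\noindent
\textbf{Step 2: A minimal group is cyclic.}

\smallskip
\noindent
\emph{Step 2a: the irreducible constituents of $V$ are lines.}
Let $U\subset V$ be an irreducible $\Gamma$-submodule. Define a linear map
\[
\Phi:\End(U)\longrightarrow\End(V),\qquad
\Phi\bigl(\langle\,\cdot\,,v\rangle u\bigr)=L(u,v)\quad(u,v\in U).
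\]
By \ref{S1}, it is equivariant for conjugation by $\Gamma$.

Let $1\ne\gamma\in\Gamma$. Choose an orthonormal basis $(f_i)$ of $U$ with
$\gamma f_i=\theta_if_i$. Since $|\theta_i|=1$, the operator $L(f_i,f_i)$
commutes with $\gamma$. By \ref{S1} and \eqref{eq:minimal}, it commutes with
all of $\Gamma$. Hence
\[
\Phi(\gamma|_U)=\sum_i\theta_iL(f_i,f_i)
\]
commutes with $\Gamma$. The same holds for $\Phi(1_U)$, by equivariance.

By Burnside's theorem, the operators $\gamma|_U$ span $\End(U)$. So $\Phi(A)$
commutes with $\Gamma$ for every $A\in\End(U)$. Averaging over conjugation by
$\Gamma$ and using Schur's lemma, we get
\[
\Phi(A)=\frac{\tr A}{\dim U}\,\Phi(1_U).
\]
Suppose that $U$ contains orthonormal vectors $u,v$. Then $L(v,u)=0$ and
$L(u,u)=L(v,v)$. By the symmetry of the triple product,
\[
L(v,v)v=L(u,u)v=\{u,u,v\}=\{v,u,u\}=L(v,u)u=0.
\]
This contradicts \ref{S3}. Therefore $\dim U=1$.

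\smallskip
\noindent
\emph{Step 2b: an invariant tripotent line.}
Since $\Gamma\ne1$, Step~2a gives a vector $v\ne0$ and a nontrivial character
$\chi$ with $\gamma v=\chi(\gamma)v$ for all $\gamma\in\Gamma$. Let
$v=\sum c_ie_i$ be the decomposition in \ref{S3}. Both $\sum c_i\,\gamma e_i$
and $\sum c_i\,\chi(\gamma)e_i$ are decompositions of $\gamma v$ of the same
kind. By uniqueness, the tripotent $e=e_1$ satisfies
$\gamma e=\chi(\gamma)e$.

Now $\Gamma_e=\ker\chi$ differs from $\Gamma$, so it is trivial by
\eqref{eq:minimal}. Hence, for some $m\ge2$,
\[
\Gamma=\{\gamma_\zeta:\zeta\in\mu_m\}\simeq\mu_m,
\qquad \gamma_\zeta e=\zeta e.
\]

\medskip
\noindent
\textbf{Step 3: The metric along the invariant disc.}
The group $\Gamma$ commutes with $L(e,e)$. Choose an orthonormal basis
$u_1,\dots,u_n$ of $V$ with $u_1=e/|e|$ and
\[
L(e,e)u_i=j_iu_i,\qquad \gamma_\zeta u_i=\zeta^{b_i}u_i.
\]
Here $j_i\in\{0,1,2\}$, $j_1=2$ and $b_1=1$. Put
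\[
q=\sum_{i=1}^nj_i=|e|^2\ge2,\qquad b=\sum_{i=1}^nb_i,
\]
so that $\det\gamma_\zeta=\zeta^b$. All functions below are evaluated at
$(z,w)=(\xi e,\eta e)$, and we write $r=\xi\bar\eta$.

By \ref{S2} and \ref{S4}, we have $K=(1-r)^{-q}$. For $i\ge2$, the function
$\partial_{u_i}\log K$ vanishes at $\eta=0$, because $K(z,0)=1$. Its derivative
in $\bar\eta$ is $\langle B(\xi e,\eta e)^{-1}u_i,e\rangle=0$. So it vanishes
identically, and the same holds for $\bar\partial_{u_i}\log K$. Using \ref{S2}
and \ref{S4} once more, for $i,l\ge2$ we obtain
\[
\partial_{u_i}K=\bar\partial_{u_l}K=0,\qquad
\partial_{u_i}\bar\partial_{u_l}K=\delta_{il}\,(1-r)^{-q-j_i}.
\]

Substitute these values in \eqref{eq:KGamma}, and set
\[
F=F_{q,-b},\qquad F_i=F_{q+j_i,\,-b-b_i}\quad(i\ge2).
\]
For $i,l\ge2$ we find
\[
K_\Gamma=F(r),\qquad
\partial_{u_i}K_\Gamma=\bar\partial_{u_l}K_\Gamma=0,\qquad
\partial_{u_i}\bar\partial_{u_l}K_\Gamma=\delta_{il}F_i(r).
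\]
These identities may be differentiated in $\xi$ and $\bar\eta$. It follows that
$P(K_\Gamma)$ is diagonal at the points under consideration, with entries
\[
P_{11}=\frac1q\left(\frac{rF'}F\right)',\qquad
P_{ii}=\frac{F_i}F\quad(i\ge2).
\]
The restriction of $M(K_\Gamma)$ is therefore the rational function
\begin{equation}\label{eq:det}
D(r)=\frac1q\left(\frac{rF'}F\right)'\ \prod_{i=2}^n\frac{F_i}F .
\end{equation}
Note that $P_{11}$ has a pole of order exactly two at each zero or pole of $F$
in $\CC^*$, and no other pole in $\CC^*$. In particular $D\not\equiv0$, by
Lemma~\ref{lem:zeros}.

\medskip
\noindent
\textbf{Step 4: Comparison of divisors.}
The $(1,1)$ entry of \eqref{eq:einstein} involves only derivatives in $\xi$ and
$\bar\eta$. It reads
\[
\left(\frac{rD'}D\right)'=-\lambda\left(\frac{rF'}F\right)'.
\]
Comparing the double poles gives $\ord_{r_0}D=-\lambda\ord_{r_0}F$ for every
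$r_0\in\CC^*$. At $r_0=1$, Lemma~\ref{lem:zeros} and \eqref{eq:det} give
\[
\ord_1F=-q,\qquad \ord_1D=-2-\sum_{i\ge2}j_i=-q.
\]
Thus $\lambda=-1$, and
\begin{equation}\label{eq:divisors}
\ord_{r_0}D=\ord_{r_0}F\qquad\text{for every }r_0\in\CC^*.
\end{equation}

\smallskip
\noindent
\emph{Step 4a: the disc is a factor.}
Suppose that $F(r_0)=0$ for some $r_0\in\CC^*$. By Lemma~\ref{lem:zeros}, $F$
vanishes there to order one and each $F_i$ to order at most one. Then
\eqref{eq:det} gives $\ord_{r_0}D\le-2$, contradicting \eqref{eq:divisors}.

So $F$ has no zero in $\CC^*$, and Lemma~\ref{lem:zeros} forces
\[
q=2,\qquad b\equiv1\pmod m.
\]
The first equality says that $j_i=0$ for all $i\ge2$, that is, $V_2=\CC e$ and
$V_1=0$. By \ref{S4}, the disc $\DD\cap\CC e$ is a factor of $\DD$, with
complementary factor $\DD\cap e^\perp$.

\smallskip
\noindent
\emph{Step 4b: the other factors are fixed.}
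On $\CC^*\setminus\mu_m$, every factor in \eqref{eq:det} is now holomorphic.
Their product has no zero there, by \eqref{eq:divisors}. Hence none of the
functions $F_i=F_{2,-1-b_i}$ has a zero in $\CC^*$. By Lemma~\ref{lem:zeros},
$b_i\equiv0\pmod m$ for all $i\ge2$. Thus $\Gamma$ acts trivially on $e^\perp$
and consists of disc rotations. This proves \eqref{eq:claim}.

\medskip
\noindent
\textbf{Step 5: Identification of the group.}
Let $\Gamma\subset G$ now be an arbitrary Einstein group. If $k=0$, then
\eqref{eq:claim} gives $\Gamma=1$, which is case (i).

Assume $k\ge1$. Let $\mu_{m_i}$ be the group of disc rotations of the $i$-th
disc that belong to $\Gamma$, and put
\[
\Gamma_0=\mu_{m_1}\times\dots\times\mu_{m_k}\subset\Gamma.
\]
The map $\pi:\DD\to\DD$ in \eqref{eq:pi} is the quotient by $\Gamma_0$. An
element of $\Gamma$ carrying the $i$-th disc to the $l$-th conjugates the
corresponding rotation groups, so $m_i=m_l$. By \ref{S5}, each
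$\gamma\in\Gamma$ therefore induces an element $\bar\gamma\in G$ with
$\pi\circ\gamma=\bar\gamma\circ\pi$. The homomorphism $\gamma\mapsto\bar\gamma$
has kernel $\Gamma_0$, and its image $\bar\Gamma$ satisfies
\[
\DD/\Gamma\simeq\DD/\bar\Gamma.
\]
The Bergman metric is invariant under biholomorphisms, so $\bar\Gamma$ is
Einstein.

Suppose that $\bar\gamma$ is a disc rotation of the $i$-th disc. Then $\gamma$
preserves each disc, acts trivially on $\DD'$, and multiplies $z_l$ by an
element of $\mu_{m_l}$ for each $l\ne i$. After multiplication by an element of
$\Gamma_0$, it becomes a disc rotation lying in $\Gamma$. Hence
$\gamma\in\Gamma_0$ and $\bar\gamma=1$.

So $\bar\Gamma$ contains no nontrivial disc rotation, and \eqref{eq:claim}
gives $\bar\Gamma=1$. Thus $\Gamma=\Gamma_0$, which is case (ii).

Conversely, in both cases $\DD/\Gamma\simeq\DD$, and the Bergman metric of a
homogeneous domain is K\"ahler--Einstein.
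\end{proof}

In the following consequence, $\Omega$ is a relatively compact domain in a
normal closed analytic subvariety of some $\CC^N$. Its boundary is assumed to
be smooth, strongly pseudoconvex and disjoint from the singular locus. The
boundary is called \emph{algebraic} if it is CR equivalent to a real algebraic
CR submanifold of a complex Euclidean space.

\begin{corollary}[The algebraic Huang--Xiao conjecture]\label{cor:HX}
Let $\dim\Omega=n\ge2$, and assume that $\partial\Omega$ is algebraic or has
finite fundamental group. Then $\Omega$ is Bergman--Einstein if and only if it
is biholomorphic to $\BB^n$.
\end{corollary}

\begin{proof}
The ball is Bergman--Einstein. For the converse, the reduction to finite
quotients is the one used in \cite{EXX,GS}. By the theorem of Huang and Li
\cite{HL}, the boundary of a Bergman--Einstein Stein space with compact,
smooth, strongly pseudoconvex boundary is spherical, that is, locally CR
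equivalent to $S^{2n-1}$.

We claim that $\partial\Omega$ is CR equivalent to $S^{2n-1}/\Gamma$, for a
finite group $\Gamma\subset U(n)$ acting freely on the sphere. Huang's theorem
\cite{Huang} asserts exactly this for compact connected spherical CR manifolds
that are algebraic. If instead $\pi_1(\partial\Omega)$ is finite, the universal
cover is compact. Its developing map to $S^{2n-1}$ is then a covering, hence a
CR equivalence, and the finite deck group is conjugate in $\Aut(\BB^n)$ to a
subgroup of $U(n)$.

By Hartogs extension on normal Stein spaces, the equivalence of the boundaries
extends to a biholomorphism $\Omega\simeq\BB^n/\Gamma$. Since $\BB^n$ has no
one-dimensional factor, Theorem~\ref{thm:main} gives $\Gamma=1$.
\end{proof}

\appendix

\section{The cyclic kernels: explicit count of zeros}\label{app:zeros}

We prove Lemma~\ref{lem:zeros}. The polynomials that appear are those of the
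Veronese construction for rational power series, whose real-rootedness is known
in greater generality \cite{Jochemko}. We give a direct argument, which also
shows that the roots are simple.

Take $0\le a\le m-1$, and write
\[
\frac1{(1-r)^s}=\frac{(1+r+\dots+r^{m-1})^s}{(1-r^m)^s}.
\]
The sum defining $F_{s,a}$ selects the exponents congruent to $a$ modulo $m$.
Hence
\begin{equation}\label{eq:veronese}
F_{s,a}(r)=\frac{m\,r^a\,E_{s,a}(r^m)}{(1-r^m)^s},
\end{equation}
where $E_{s,a}$ is a polynomial of degree
\[
d(s,a)=\left\lfloor\frac{s(m-1)-a}{m}\right\rfloor
\]
whose coefficients are all positive. Since $E_{s,a}(1)>0$, the assertion about
the poles follows.

We show by induction on $s$ that $E_{s,a}$ has $d(s,a)$ distinct negative
roots, for every $a$. For $s=1$ the degree is zero. Put $\theta=e^{i\pi/m}$,
and consider the real function
\[
f_{s,a}(\rho)=\frac{F_{s,a}(\theta\rho)}{m\,\theta^a}
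=\frac{\rho^aE_{s,a}(-\rho^m)}{(1+\rho^m)^s},\qquad \rho\ge0.
\]
It tends to zero as $\rho\to\infty$, because $F_{s,a}(r)=O(|r|^{-s})$.
Termwise differentiation gives
\[
F_{s,a}'=s\,F_{s+1,a-1}.
\]
So $f_{s,a}'$ is a nonzero constant multiple of $f_{s+1,a-1}$, where the second
index is read modulo $m$.

By the induction hypothesis, $f_{s,a}$ has $d(s,a)$ distinct positive zeros. We
apply Rolle's theorem, counting the zero at infinity, and also the zero at the
origin when $a\ge1$. The number of distinct positive zeros of $f_{s,a}'$ is
then at least
\[
\begin{cases}
d(s,a)+1=d(s+1,a-1)&\text{if }a\ge1,\\[2pt]
d(s,0)=d(s+1,m-1)&\text{if }a=0.
\end{cases}
\]
As $a$ runs through all residues, so does $a-1$. This completes the induction.

All roots of $E_{s,a}$ are therefore simple. By \eqref{eq:veronese}, the
function $F_{s,a}$ has exactly $m\,d(s,a)$ zeros in $\CC^*$, each of them
simple. Finally, $d(s,a)=0$ if and only if
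\[
(s-1)(m-1)\le a.
\]
For $s\ge2$ and $m\ge2$, this means $s=2$ and $a=m-1$, and
Lemma~\ref{lem:zeros} follows.

\end{document}
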